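# Global Convergence of the Wasserstein Gradient Flow of the Sinkhorn Divergence at Small Regularization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlier, Chizat and Laborde asked whether the Wasserstein gradient flow of the Sinkhorn divergence $S_\varepsilon(\cdot,\nu)$ converges to its target $\nu$. The literature proves convergence between Gaussian measures, and otherwise bounds the long-time error by a multiple of $\sqrt\varepsilon$. We give a positive answer on the torus, in every dimension, for any two smooth positive densities and every fixed $\varepsilon$ below a threshold depending on them. The densities need not be close. Convergence holds in $C^\infty$, faster than any inverse power of $\log t$, and we show that polynomial rates fail in general. The flow map converges to a diffeomorphism at distance $O(\varepsilon)$ from the optimal transport map. We also prove local convergence for every $\varepsilon>0$, and a uniform-in-time mean-field limit.

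## 1. Introduction

Let $\mathscr P(M)$ be the space of probability measures on a compact manifold $M$ with a symmetric cost $c$. For $\varepsilon>0$, the entropic transport cost and the *Sinkhorn divergence* [GPC, Fey] are

$$\mathrm{OT}_\varepsilon(\mu,\nu):=\min_{\gamma\in\Gamma(\mu,\nu)}\int c\,d\gamma+\varepsilon\,\mathrm{KL}(\gamma\,|\,\mu\otimes\nu),$$

$$S_\varepsilon(\mu,\nu):=\mathrm{OT}_\varepsilon(\mu,\nu)-\tfrac12\mathrm{OT}_\varepsilon(\mu,\mu)-\tfrac12\mathrm{OT}_\varepsilon(\nu,\nu).$$

Fix a target $\nu$, set $E(\mu):=S_\varepsilon(\mu,\nu)$, and let $\phi[\mu]$ be the first variation of $E$. This paper concerns the long-time behavior of the Wasserstein gradient flow

$$\partial_t\mu_t=\operatorname{div}\big(\mu_t\nabla\phi[\mu_t]\big),\qquad \mu_0=\bar\mu. \tag{1.1}$$

**Motivations.** Equation (1.1) appears in [Fey] as a method for nonparametric data fitting, and it drives recent one-step generative models [Han, He]. In these applications $\varepsilon$ is fixed. The self-transport terms are subtracted in order to make $\nu$ the exact minimizer. One would like to know that the dynamics does reach $\nu$, and not only a neighborhood of it.

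**The convergence problem.** Carlier, Chizat and Laborde proved that the flow is well posed and raised the question of its convergence [CCL, §4.2]. The functional $E$ is convex under linear interpolation, but only semiconvexity is available along Wasserstein geodesics. Some assumption on $\bar\mu$ is necessary, since a Dirac mass remains a Dirac mass.

Hardion and Lacombe [HL] proved convergence when $\bar\mu$ and $\nu$ are Gaussian and $\bar\mu$ is nonsingular, a case in which (1.1) reduces to an ODE. They suggested that an initial density might suffice in general. For compactly supported data in $\mathbb R^d$ with $\bar\mu$ absolutely continuous, Feng [Fen] recently proved $\limsup_{t\to\infty}W_2^2(\mu_t,\nu)\le 5.013\,\varepsilon d$. This does not decide convergence for any fixed $\varepsilon>0$.

More is known for kernel mean discrepancies, which are quadratic in $\mu$. Chizat, Colombo, Colombo and Fernández-Real [CCCF1] proved local convergence for Riesz kernels by propagating a Łojasiewicz inequality with higher-order energy estimates. They then adapted the method to Stein variational flows [CCCF2]. Their idea is the starting point of this paper. For the uniform target, Lin and Rigollet [LR] obtained global weak convergence by an entropy argument.

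**A model case: the quadratic cost on the torus.** We take $M=\mathbb T^d=\mathbb R^d/\mathbb Z^d$ and $c(x,y)=-\varepsilon\log G_\varepsilon(x-y)$, where

$$G_\varepsilon(z):=(2\pi\varepsilon)^{-d/2}\sum_{j\in\mathbb Z^d}e^{-|z+j|^2/2\varepsilon}=\sum_{j\in\mathbb Z^d}e^{-2\pi^2\varepsilon|j|^2}e^{2\pi ij\cdot z}.$$

This is the form that the Euclidean cost $|x-y|^2/2$ takes for periodic measures. Write $P\xi:=G_\varepsilon*\xi$. The *Schrödinger potentials* $(f,g)$ of $(\mu,\nu)$ solve

$$e^{-f/\varepsilon}=P(e^{g/\varepsilon}\nu),\qquad e^{-g/\varepsilon}=P(e^{f/\varepsilon}\mu), \tag{1.2}$$

and are unique up to adding opposite constants. We denote by $(h_\mu,h_\mu)$ the symmetric potentials of $(\mu,\mu)$. Then $\phi[\mu]=f-h_\mu$, and we fix the constant by requiring $\int\phi[\mu]\,dx=0$. We abbreviate $\phi_t=\phi[\mu_t]$ and $E_t=E(\mu_t)$, and call $X_t$ the flow map of $-\nabla\phi_t$, lifted to $\mathbb R^d$.

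### 1.1. Convergence results

Let $T$ be the quadratic optimal transport map from $\bar\mu$ to $\nu$, and set $X^0_t:=e^{-t}\,\mathrm{id}+(1-e^{-t})T$. The following is our main result.

**Theorem 1.1 (Global convergence to the target: small $\varepsilon$).** *Let $\bar\mu,\nu\in C^\infty(\mathbb T^d)$ be probability densities with $\bar\mu,\nu\ge\alpha>0$. There is $\varepsilon_0>0$, depending only on $d$, $\alpha$ and the $C^{k_0}$ norms of $\bar\mu,\nu$ for some $k_0=k_0(d)$, such that the following hold for every $\varepsilon\in(0,\varepsilon_0]$.*

*i) (Smooth convergence). As $t\to\infty$, $\mu_t$ converges to $\nu$, and $X_t$ converges to a smooth diffeomorphism $X_\infty$ with $(X_\infty)_\#\bar\mu=\nu$. For all $k,p\in\mathbb N$ and $t\ge0$,*

$$\|\mu_t-\nu\|_{C^k}+\|X_t-X_\infty\|_{C^k}+(1+t)E_t\le Ce^{-t/2}+C\Big(\frac{\varepsilon}{\log(2+t)}\Big)^p. \tag{1.3}$$

*ii) (Comparison with optimal transport). For all $k\in\mathbb N$ and $t\ge 0$, $\|X_t-X_t^0\|_{C^k}\le C\varepsilon$. In particular, $\|X_\infty-T\|_{C^k}\le C\varepsilon$.*

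*The constants $C$ depend only on $d,\alpha,k,p$ and bounds for finitely many derivatives of $\bar\mu,\nu$.*

Near the target, $\varepsilon$ need not be small. The proof of Theorem 1.1 relies on the fact that the neighborhood in the next statement shrinks only polynomially with $\varepsilon$.

**Theorem 1.2 (Local convergence to the target: every $\varepsilon$).** *Let $\nu$ be a smooth positive probability density and let $\bar\varepsilon>0$. There are $N=N(d)$ and $C=C(\nu,\bar\varepsilon)$ with the following property. Suppose that $\varepsilon\le\bar\varepsilon$ and that $\bar\mu$ is a smooth probability density with*

$$\delta:=\|\bar\mu-\nu\|_{H^{d+9}}\le\varepsilon^N/C.$$

*Then, for all integers $n\ge d+8$ and $0\le k\le n-4$, and all $t\geq 0$,*

$$\|\mu_t-\nu\|_{H^k}+\int_t^\infty\|\phi_s\|_{H^{k+2}}\,ds+\sqrt{(1+t)E_t}\le\frac{\Theta_ne^{\Theta_n\delta}\,\|\bar\mu-\nu\|_{H^{n+1}}}{(\log(2+t))^{(n-k-3)/2}}, \tag{1.4}$$

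*where $\Theta_n=C(n,\nu,\bar\varepsilon)\,\varepsilon^{-N(n,d)}$.*

Exponential rates occur in the Gaussian case [HL]. In contrast, the logarithms above cannot be replaced by powers of $t$.

**Proposition 1.3 (Absence of polynomial rates).** *In the setting of Theorem 1.1 or 1.2, suppose that $\nu$ is real-analytic and $\bar\mu$ is not. Then, for every $\beta>0$,*

$$\limsup_{t\to\infty}t^{\beta}W_2(\mu_t,\nu)=\limsup_{t\to\infty}t^{1+\beta}E_t=+\infty.$$

The next statement covers, in particular, the particle systems obtained from empirical measures.

**Corollary 1.4 (Uniform-in-time mean-field limit).** *In the setting of Theorem 1.1 or 1.2, let $\bar\mu^i\rightharpoonup\bar\mu$ and $\nu^i\rightharpoonup\nu$ be arbitrary probability measures, and let $\mu^i_t$ be the corresponding flows. Then $\sup_{t\ge0}W_2(\mu^i_t,\mu_t)\to0$ as $i\to\infty$.*

**Remark 1.5 (On the assumptions).** By mollification and continuous dependence on the data, the convergence $\mu_t\to\nu$ in Theorem 1.1 extends to densities with a sufficiently large finite number of derivatives. We do not treat the whole space $\mathbb R^d$, rough or vanishing densities, or data far from the target when $\varepsilon>\varepsilon_0$.

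### 1.2. Ideas of the proof

In [CCCF1], a bound on a high Sobolev norm of $\sigma_t=\mu_t-\nu$ yields a Łojasiewicz inequality. The resulting decay makes the velocity integrable in time, and this preserves the high norm. We use the same loop, but its ingredients have to be replaced. Indeed, when (1.1) is linearized at $\nu=1$, the $j$-th Fourier mode decays at rate $s/\sinh s$, with $s=2\pi^2\varepsilon|j|^2$. The operator is infinitely smoothing, so the dissipation controls no Sobolev norm and cannot absorb commutators.

We measure time by $\ell\approx\log(1/E_t)$. The energy controls the frequencies of $\sigma_t$ up to order $\sqrt{\ell/\varepsilon}$, and the velocity is essentially confined to frequencies of the same order. We obtain decay of $\|\sigma_t\|_{H^{-1}}$ by pairing $\sigma_t$ with its own past, an idea suggested by Bruck's argument for even convex functionals [Bru]. As in Nash–Moser schemes, the highest norms are allowed to grow, here like $\ell^2$. The quantity that stays bounded is the accumulated nonlinear error. This proves Theorem 1.2.

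To enter the basin of attraction, we expand the solution in powers of $\varepsilon$ around the geodesic $(X_t^0)_\#\bar\mu$. Because of the self-transport term in $S_\varepsilon$, *every* correction vanishes at $t=\infty$. Linear convexity justifies the expansion up to time $1/\varepsilon$. At that time the solution is closer to $\nu$ than any power of $\varepsilon$, and Theorem 1.2 takes over. The use of a long expansion to absorb negative powers of $\varepsilon$ is classical; see, for instance, [Caf].

## 2. Estimates for Schrödinger potentials

We first recall known facts. We then prove a stability estimate in Section 2.2 and describe the first variation near the target in Section 2.3.

### 2.1. Preliminaries

Throughout, $\varepsilon\in(0,\bar\varepsilon]$ for a fixed $\bar\varepsilon$. Let $\mathscr P_\alpha$ be the set of probability densities with values in $[\alpha,1/\alpha]$. Constants $C$ are independent of $\varepsilon$ and $t$. The symbol $\Theta\ge1$ stands for a quantity $C\varepsilon^{-N}$ with $N=N(d)$, which may change from line to line. We write $\Theta_k$ when $C$ and $N$ may also depend on an index $k$. We denote the $L^2$ pairing by $\langle\cdot,\cdot\rangle$, and set $[A]:=\|A-\int A\,dx\|_{L^2}$ and $(A\oplus B)(x,y):=A(x)+B(y)$.

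The optimal plan is $\gamma=K\,\mu\otimes\nu$ with $K=e^{(f\oplus g)/\varepsilon}G_\varepsilon(x-y)$, and $\mathrm{OT}_\varepsilon(\mu,\nu)=\langle f,\mu\rangle+\langle g,\nu\rangle$. Since $G_\varepsilon$ is smooth and positive, with positive Fourier coefficients, [Fey, Theorem 1 and Proposition 2] apply. Thus $S_\varepsilon$ is weakly continuous, nonnegative, and zero only on the diagonal, and $E$ is linearly convex with first variation $\phi$. In particular,

$$E(\mu)\le\langle\phi[\mu],\mu-\nu\rangle,\qquad\langle\phi[\mu]-\phi[\mu'],\mu-\mu'\rangle\ge0. \tag{2.1}$$

For a fixed smooth cost on a compact convex set, the potentials modulo constants are Lipschitz functions of the marginals, from $W_2$ to each $C^k$ [CCL, Theorem 1.1]. This applies on $\mathbb T^d$ after lifting optimal couplings to $[-1,2]^d$. By Picard iteration, (1.1) therefore has a unique solution $\mu_t=(X_t)_\#\bar\mu$, both forward and backward in time. It depends continuously on $(\bar\mu,\nu)$ in $W_2$, locally uniformly in time. It preserves smoothness and positivity, and

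$$E_t'=-\int|\nabla\phi_t|^2\,d\mu_t. \tag{2.2}$$

Termwise differentiation gives $|\nabla^kG_\varepsilon|\le C\varepsilon^{-k}G_\varepsilon$. Hence, by (1.2), every Schrödinger potential satisfies

$$\|\nabla^kf\|_{L^\infty}\le C\varepsilon^{1-k}\qquad(k\ge1). \tag{2.3}$$

We also use a standard consequence of Grönwall's inequality.

**(F)** Let $\bar\mu$ be smooth and positive, and let $v_1,v_2$ be vector fields with $\int_0^t\|v_i\|_{C^{k+2}}\le C$. Then their flows, the inverse flows, and the push-forwards of $\bar\mu$ are bounded in $C^{k+1}$, and the push-forwards are bounded away from zero. The two flows, and the two push-forwards, differ in $C^k$ by at most $C\int_0^t\|v_1-v_2\|_{C^{k+1}}$.

### 2.2. Stability with polynomial constants

Estimates with polynomial dependence on $\varepsilon$ appear in [Del, YKS], among other places. We need only crude versions, which we prove directly.

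**Lemma 2.1.** *Let $\mu,\nu\in\mathscr P_\alpha$, with optimal plan $\gamma$. For all $A,B\in L^2(\mathbb T^d)$,*

$$[A]^2+[B]^2\le C\varepsilon^{-2}\int(A\oplus B)^2\,d\gamma.$$

*Proof.* Set $I(x):=\int(A(x)+B(y))^2K(x,y)\,d\nu(y)$. By (2.3), $|\nabla_x\log K|\le C/\varepsilon$, so $K(x,y)\le CK(x+z,y)$ for $|z|\le\varepsilon$. Since $K(x,\cdot)\nu$ is a probability measure, it follows that

$$|A(x+z)-A(x)|^2\le C\big(I(x+z)+I(x)\big).$$

Integrating in $x$ gives $\|A(\cdot+z)-A\|_{L^2}^2\le C\int(A\oplus B)^2d\gamma$. Every $z\in[0,1]^d$ is a sum of at most $C/\varepsilon$ vectors of length at most $\varepsilon$. We conclude by the triangle inequality and the identity $[A]^2=\frac12\int_{[0,1]^d}\|A(\cdot+z)-A\|_{L^2}^2dz$. The argument for $B$ is the same. ∎

**Lemma 2.2.** *Let $\mu,\nu,\mu',\nu'\in\mathscr P_\alpha$, and let $(f,g)$ and $(f',g')$ be the potentials of $(\mu,\nu)$ and $(\mu',\nu')$. Then*

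$$[f'-f]\le\Theta\big(\|\mu'-\mu\|_{L^2}+\|\nu'-\nu\|_{L^2}\big).$$

*Proof.* The two plans satisfy $\gamma'=e^z\gamma$, where $z=A\oplus B$ and

$$A=\frac{f'-f}{\varepsilon}+\log\frac{\mu'}{\mu},\qquad B=\frac{g'-g}{\varepsilon}+\log\frac{\nu'}{\nu}.$$

The oscillation of $z$ is at most $C/\varepsilon$ by (2.3), and $\int e^zd\gamma=1$. Hence $|z|\le C/\varepsilon$. Lemma 2.1 and the inequality $z^2\le(1+|z|)\,z(e^z-1)$ give

$$[A]^2+[B]^2\le\Theta\int z\,d(\gamma'-\gamma)=\Theta\big(\langle A,\mu'-\mu\rangle+\langle B,\nu'-\nu\rangle\big).$$

The claim follows from the Cauchy–Schwarz inequality and $|\log(\mu'/\mu)|\le|\mu'-\mu|/\alpha$. ∎

### 2.3. The first variation near the target

Let $\mathcal H$ be the Hilbert space with norm $\|\chi\|_{\mathcal H}^2:=\sum_je^{2\pi^2\varepsilon|j|^2}|\hat\chi_j|^2$. Its relevance to the geometry of $S_\varepsilon$ is known from [Fey, Lav]. We have

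$$\langle P\xi,\chi\rangle_{\mathcal H}=\langle\xi,\chi\rangle,\qquad\|P\xi\|_{\mathcal H}\le\|\xi\|_{L^2},\qquad\|\chi\|_{C^k}\le\Theta_k\|\chi\|_{\mathcal H}.$$

The function $u_\mu:=e^{-h_\mu/\varepsilon}$ solves $u_\mu=P(\mu/u_\mu)$, so $\|u_\mu\|_{\mathcal H}=1$. If $\mu\in\mathscr P_\alpha$, the same equation gives $u_\mu\ge\alpha/\max u_\mu$. Therefore

$$\|u_\mu\|_{C^k}+\|1/u_\mu\|_{C^k}\le\Theta_k. \tag{2.4}$$

From now on, $u:=u_\nu$ and $a:=1/u$.

**Lemma 2.3.** *Let $\mu,\nu\in\mathscr P_\alpha$, $\sigma=\mu-\nu$, $E=E(\mu)$ and $\phi=\phi[\mu]$. The following hold.*

*i) $E\le\Theta\|\sigma\|_{L^2}^2$.*

*ii) $|\langle a\chi,\sigma\rangle|\le\Theta\|\chi\|_{\mathcal H}\sqrt E$ for all $\chi\in\mathcal H$.*

*iii) If $E\le1/\Theta$, then $\phi=a\psi+r$, where $\|\psi\|_{\mathcal H}\le\Theta\sqrt E$ and $\|r\|_{C^k}\le\Theta_kE$ for all $k$.*

*Proof.* Let $\phi^*:=g-h_\nu$ and $z:=-(\phi\oplus\phi^*)/\varepsilon$. Then $E=-\varepsilon\int z\,d\gamma$ and $\int e^zd\gamma=\langle u_\mu,u\rangle_{\mathcal H}$. Consequently,

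$$E=\frac\varepsilon2\|u_\mu-u\|_{\mathcal H}^2+\varepsilon\int(e^z-1-z)\,d\gamma.$$

By (2.1) and (2.3), both the mean and the oscillation of $z$ are $O(1/\varepsilon)$. Since $e^z-1-z\ge z^2/(2+|z|)$, we get $\int z^2d\gamma\le\Theta E$. Lemma 2.1 then bounds $\|\phi\|_{L^2}=[\phi]$, and the triangle inequality in $L^2(\gamma)$ bounds $\phi^*$. Thus

$$\|u_\mu-u\|_{\mathcal H}+\|\phi\|_{L^2}+\|\phi^*\|_{L^2}\le\Theta\sqrt E. \tag{2.5}$$

Point i) follows from (2.5) and $E\le\|\phi\|_{L^2}\|\sigma\|_{L^2}$. For ii), note that $\langle a\chi,\sigma\rangle=\langle\chi,P(a\sigma)\rangle_{\mathcal H}$, and that

$$P(a\sigma)=(u_\mu-u)+P\big((u^{-1}-u_\mu^{-1})\mu\big)$$

has $\mathcal H$-norm at most $\Theta\sqrt E$ by (2.4) and (2.5).

We turn to iii). The function $\phi^*$ is $C$-Lipschitz, so (2.5) gives $\|\phi^*\|_{L^\infty}\le\varepsilon$ once $E\le1/\Theta$. Then $v:=e^{-f/\varepsilon}$ satisfies

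$$\|v-u\|_{\mathcal H}=\big\|P\big((e^{\phi^*/\varepsilon}-1)a\nu\big)\big\|_{\mathcal H}\le\Theta\sqrt E.$$

The functions $y_1:=a(u_\mu-u)$ and $y_2:=a(v-u)$ therefore satisfy $\|y_i\|_{C^k}\le\Theta_k\sqrt E$. After enlarging $\Theta$ in the hypothesis, we also have $|y_i|\le1/2$. Now $\phi=\varepsilon\log(1+y_1)-\varepsilon\log(1+y_2)$, and $\log(1+y)-y$ equals $y^2$ times a smooth function of $y$. Hence iii) holds with $\psi:=\varepsilon(u_\mu-v)$. ∎

## 3. Quantitative local convergence

In this section the constants depend on $\nu$ but not on $\bar\mu$. We write $\chi=\chi_{\le R}+\chi_{>R}$ for the splitting of a Fourier series at $|j|=R$.

*Proof of Theorem 1.2.* We may assume that $0<\delta\le1$. Then $E_t>0$ for all $t$, by backward uniqueness. Choose $\alpha$ with $\nu\in\mathscr P_{2\alpha}$, and set

$$m:=d+8,\qquad\sigma_t:=\mu_t-\nu,\qquad L:=-\operatorname{div}(\nu\nabla\,\cdot\,),\qquad w(t):=\langle\sigma_t,L^{-1}\sigma_t\rangle^{1/2}.$$

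The quantity $w$ is comparable to $\|\sigma\|_{H^{-1}}$, and $|\langle F,\sigma\rangle|\le C\|\nabla F\|_{L^2}\,w$ for every $F\in H^1$.

Let $\eta=1/\Theta$ be so small that $\|\sigma_t\|_{L^\infty}\le\eta$ implies both $\mu_t\in\mathscr P_\alpha$ and the hypothesis of Lemma 2.3 iii). We will decrease $\eta$ once more in Step 2. As long as this bound holds,

$$\partial_t\sigma=-L(a\psi)+q,\qquad q:=\operatorname{div}(\sigma\nabla\phi)-Lr. \tag{3.1}$$

Let $\kappa\ge 1$ be the constant $\Theta$ of Lemma 2.3 i). For $n\ge m$, define the nondecreasing functions

$$\ell(t):=1+\log\frac{\kappa\delta^2}{E_t}\ge1,\qquad M_n(t):=\|\sigma_0\|_{H^{n+1}}+\int_0^t\|q_s\|_{H^n}\,ds\ge\delta.$$

Let $[0,\tau)$ be the largest interval on which

$$\|\sigma_t\|_{L^\infty}\le\eta,\qquad M_m(t)\le2\delta,\qquad\int_0^t\|\phi_s\|_{C^2}\,ds\le1. \tag{3.2}$$

We have $\tau>0$ if $\delta\le\eta/C$. Steps 1–4 take place on $[0,\tau)$.

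**Step 1: The Łojasiewicz inequality.** By (2.1) and (2.2),

$$E\le Cw\|\nabla\phi\|_{L^2},\qquad\alpha\|\nabla\phi\|_{L^2}^2\le-E'=\ell'E.$$

Combining the two inequalities gives

$$\|\nabla\phi\|_{L^2}\le Cw\,\ell',\qquad E\le Cw^2\,\ell'. \tag{3.3}$$

**Step 2: Decay of the weak norm.** Define

$$Y(t):=\sqrt{E_t}\int_0^t\sqrt{E_s}\,ds,\qquad Z:=\tfrac12w^2+Y.$$

We claim that

$$Z\le\Theta_nM_n^2\,\ell^{-n-1}\qquad\text{for all }n\ge m. \tag{3.4}$$

By (2.1), (3.2) and (3.3),

$$\big(\tfrac12w^2\big)'=-\langle\phi,\sigma\rangle-\int\sigma\,\nabla\phi\cdot\nabla L^{-1}\sigma\le-E+C\eta w^2\ell'.$$

Since $Y'=E-\frac12\ell'Y$, we obtain

$$Z'\le\big(C\eta Z-\tfrac12Y\big)\ell'. \tag{3.5}$$

Next we bound $Z$ in terms of $Y$. Integrating (3.1) gives $\sigma_t=\zeta_t-\int_0^tL(a\psi_s)\,ds$, where $\zeta_t$ has zero mean and $\|\zeta_t\|_{H^n}\le M_n(t)$. Pair this identity with $L^{-1}\sigma_t$, and set $\chi:=uL^{-1}\zeta_t$. Lemma 2.3 ii) and iii) yield

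$$w(t)^2=\langle a\chi,\sigma_t\rangle-\int_0^t\langle a\psi_s,\sigma_t\rangle\,ds\le\langle a\chi,\sigma_t\rangle+\Theta Y(t).$$

Elliptic regularity and (2.4) give $\|\chi\|_{H^{n+2}}\le\Theta_nM_n$. Choose $R$ with $\pi^2\varepsilon R^2=\ell/4$. Then

$$\|\chi_{\le R}\|_{\mathcal H}\le\Theta_nM_ne^{\ell/4},\qquad\|a\chi_{>R}\|_{H^1}\le\Theta_nM_n\ell^{-(n+1)/2}.$$

We use Lemma 2.3 ii) for the low frequencies, together with $\sqrt E\le\Theta\delta e^{-\ell/2}$ and $\delta\le M_n$:

$$\langle a\chi,\sigma\rangle\le\Theta_nM_n\big(\delta e^{-\ell/4}+\ell^{-(n+1)/2}w\big)\le\tfrac12w^2+\Theta_nM_n^2\ell^{-n-1}.$$

Therefore

$$Z\le\Theta_nM_n^2\ell^{-n-1}+\Lambda Y, \tag{3.6}$$

where $\Lambda$ is a constant of type $\Theta$ that depends neither on $n$ nor on $\eta$.

Now fix $\eta$ so that $C\eta\le1/(4\Lambda)$ in (3.5). Then (3.5) and (3.6) give

$$Z'\le\Big(-\frac{Z}{4\Lambda}+\Theta_nM_n^2\ell^{-n-1}\Big)\ell'.$$

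Since $Y(0)=0$, (3.6) also bounds $Z(0)$. Writing $\ell_0=\ell(0)$ and using that $M_n$ is nondecreasing, we find

$$Z\le\Theta_nM_n^2\Big(e^{-\frac{\ell-\ell_0}{4\Lambda}}\ell_0^{-n-1}+\int_{\ell_0}^{\ell}e^{-\frac{\ell-s}{4\Lambda}}s^{-n-1}\,ds\Big).$$

As $s^{-1}\le(1+\ell-s)/\ell$ for $1\le s\le\ell$, this proves (3.4).

**Step 3: Higher-order estimates.** Taking $n=m$ in (3.4) gives $w\le\Theta\delta$. Hence (3.3) and the definition of $\ell$ imply

$$E+e^{-\ell/2}\sqrt E\le2E/\delta\le\Theta w\ell'. \tag{3.7}$$

Since $\psi=u(\phi-r)$, we deduce $\|\psi\|_{L^2}\le\Theta w\ell'$. Splitting $\psi$ at the frequency $R$ given by $\pi^2\varepsilon R^2=\ell$, we get

$$\|\psi\|_{H^k}\le\Theta_k\big(\ell^{k/2}\|\psi\|_{L^2}+e^{-\ell/2}\|\psi\|_{\mathcal H}\big).$$

With Lemma 2.3 iii), (3.7) and (3.4), this gives, for all $k\ge0$ and $n\ge m$,

$$\|\phi\|_{H^k}\le\Theta_k\,\ell^{k/2}w\,\ell'\le\Theta_k\Theta_nM_n\,\ell^{(k-n-1)/2}\ell'. \tag{3.8}$$

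We now apply the usual energy estimate to $\partial_t\sigma=\operatorname{div}(\sigma\nabla\phi)-L\phi$. It rests on the commutator bound [MB, Lemma 3.4]

$$\|\partial^\beta(AB)-A\,\partial^\beta B\|_{L^2}\le C\big(\|\nabla A\|_{L^\infty}\|B\|_{H^{|\beta|-1}}+\|A\|_{H^{|\beta|}}\|B\|_{L^\infty}\big),$$

and reads

$$\frac d{dt}\|\sigma\|_{H^{n+1}}\le C\|\phi\|_{C^2}\|\sigma\|_{H^{n+1}}+C(1+\|\sigma\|_{L^\infty})\|\phi\|_{H^{n+3}}.$$

By (3.2), (3.8) and Grönwall's inequality, $\|\sigma\|_{H^{n+1}}\le\Theta_nM_n\ell^2$. We interpolate this with the bound $\|\sigma\|_{H^{-1}}\le\Theta_nM_n\ell^{-(n+1)/2}$ from (3.4). The exponent of $\ell$ in $H^k$ is $-\frac{n+1}2+\frac{k+1}{n+2}\cdot\frac{n+5}2\le\frac{k+3-n}{2}$, so

$$\|\sigma\|_{H^k}\le\Theta_nM_n\,\ell^{(k+3-n)/2}\qquad(0\le k\le n+1). \tag{3.9}$$

**Step 4: The solution stays in the region (3.2).** Take $n=m$ in (3.8) and (3.9), and use $H^d\subset L^\infty$:

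$$\|\sigma\|_{L^\infty}\le\Theta\delta\,\ell^{-5/2},\qquad\|\phi\|_{C^2}\le\Theta\delta\,\ell^{-7/2}\ell'. \tag{3.10}$$

Also, $E\le\Theta\delta^2\ell^{-m-1}\ell'$ by (3.3) and (3.4). For any $n\ge m$, the product estimate in $H^{n+1}$ now gives

$$\begin{aligned}M_n'=\|q\|_{H^n}&\le C\|\sigma\|_{H^{n+1}}\|\nabla\phi\|_{L^\infty}+C\|\sigma\|_{L^\infty}\|\phi\|_{H^{n+2}}+\Theta_nE\\&\le\Theta_n\delta\,M_n\big(\ell^{2-7/2}+\ell^{-5/2+1/2}+\ell^{-m-1}\big)\ell'.\end{aligned}$$

All three powers are integrable on $[1,\infty)$. Hence

$$M_n\le e^{\Theta_n\delta}\|\sigma_0\|_{H^{n+1}}. \tag{3.11}$$

If $\delta\le1/\Theta$ for a sufficiently large $\Theta$, then (3.10) and (3.11) improve the three bounds in (3.2) to $\eta/2$, $3\delta/2$ and $1/2$. By continuity, $\tau=\infty$.

**Step 5: Conclusion.** Since $E$ is nonincreasing, $tE_t\le Y\le Z\le\Theta\delta^2$. Hence $t\le\Theta e^{\ell}$, and so $\log(2+t)\le\Theta\ell$. Moreover, $(1+t)E_t\le\Theta\delta^2e^{-\ell}+Z$. Estimate (1.4) follows from these bounds, (3.4), (3.9), (3.11), and the integral of (3.8) over $[t,\infty)$. ∎

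## 4. Global convergence for small regularization

Let $\bar\mu,\nu$ be as in Theorem 1.1, and take $\bar\varepsilon=1$. We construct a formal solution in Section 4.1, compare it with the true one in Section 4.2, and conclude in Section 4.3. Each constant $C$ involves only $\alpha$ and bounds for finitely many derivatives of the data. The number of derivatives depends only on $d$ and the integer indices present.

### 4.1. A formal solution to all orders

We parametrize densities by a potential. For $b\in C^\infty(\mathbb T^d)$, let

$$\mathcal M^\varepsilon[b]:=e^{b/\varepsilon}\,P\Big(\frac{\nu}{Pe^{b/\varepsilon}}\Big).$$

This is a probability density, and substitution in (1.2) shows that the potentials of $(\mathcal M^\varepsilon[b],\nu)$ are

$$f=b-\varepsilon\log\mathcal M^\varepsilon[b],\qquad g=-\varepsilon\log Pe^{b/\varepsilon}. \tag{4.1}$$

The leading term in the next lemma is the Monge–Ampère limit used by Berman [Ber]. High-order expansions of the potentials for nearby marginals are given in [YKS]. The proof is in the Appendix.

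**Lemma 4.1.** *If $\nabla^2b<I$, then for every $n$,*

$$\Big\|\mathcal M^\varepsilon[b]-\sum_{j\le n}\varepsilon^j\mathcal M_j[b]\Big\|_{L^\infty}\le C\varepsilon^{n+1},\qquad\mathcal M_0[b]=\nu(\mathrm{id}-\nabla b)\det(I-\nabla^2b).$$

*Each $\mathcal M_j[b](x)$ is a smooth function of $x$ and of finitely many derivatives of $b$ at $x$. The constant depends on $b$ only through a positive lower bound for $I-\nabla^2b$ and bounds for finitely many derivatives.*

Differentiating the identity $\int F(x-\nabla b)\,\mathcal M_0[b]\,dx=\int F\,d\nu$ with respect to $b$ shows that the linearization of $\mathcal M_0$ is the elliptic operator

$$\mathcal L_b:=-\operatorname{div}\big(\mathcal M_0[b]\,(I-\nabla^2b)^{-1}\nabla\,\cdot\,\big).$$

Since $(I-\nabla^2b)\nabla b=\nabla(b-\frac12|\nabla b|^2)$, we obtain, for time-dependent $b$,

$$\partial_t\mathcal M_0[b]-\operatorname{div}(\mathcal M_0[b]\nabla b)=\mathcal L_b\big(\partial_tb+b-\tfrac12|\nabla b|^2\big). \tag{4.2}$$

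Bold letters denote formal power series in $\varepsilon$, and $\mathbf P:=\sum_j(\varepsilon\Delta/2)^j/j!$ is the asymptotic expansion of $P$. Given $\mathbf b=\sum_j\varepsilon^jb^{(j)}$ with $\nabla^2b^{(0)}<I$, define $\boldsymbol\mu,\boldsymbol\rho,\boldsymbol\phi$ by Taylor expansion from

$$\boldsymbol\mu:=\sum_j\varepsilon^j\mathcal M_j[\mathbf b],\qquad\boldsymbol\rho\,\mathbf P\boldsymbol\rho=\boldsymbol\mu,\qquad\boldsymbol\phi:=\mathbf b-\varepsilon\log\boldsymbol\rho. \tag{4.3}$$

Here $\rho^{(0)}=\sqrt{\mu^{(0)}}$, and each subsequent $\rho^{(j)}$ is found by a division by $2\rho^{(0)}$. Since $\mathcal M^\varepsilon$ has mass one, $\mu^{(j)}$ has zero mean for $j\ge1$, whatever the choice of $\mathbf b$.

Let $\mathcal A$ be the algebra of smooth functions $z$ on $[0,\infty)\times\mathbb T^d$ that have a smooth limit $z_\infty$, with $z-z_\infty$ and all its space-time derivatives $O(e^{-t/2})$.

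**Proposition 4.2.** *There are $b^{(j)}\in\mathcal A$, with $I-\nabla^2b^{(0)}$ uniformly positive, such that the series (4.3) have coefficients in $\mathcal A$ and satisfy*

$$\partial_t\boldsymbol\mu=\operatorname{div}(\boldsymbol\mu\nabla\boldsymbol\phi),\qquad\boldsymbol\mu|_{t=0}=\bar\mu,\qquad\boldsymbol\mu_\infty=\nu,\qquad\nabla\boldsymbol\phi_\infty=0.$$

*Moreover, $X^0_t$ is the flow of $-\nabla b^{(0)}$.*

*Proof.* **Step 1: The leading order.** By the periodic version of Caffarelli's regularity theory [Cor], $T=\mathrm{id}-\nabla\bar b$ with $\bar b$ smooth and periodic, and $\nabla T\ge I/C$. Each $C^k$ norm of $\nabla\bar b$ is controlled by $\alpha$ and finitely many derivatives of the data. The maps $X_t^0$ are therefore diffeomorphisms, with bounds uniform in $t$. Define $b^{(0)}\in\mathcal A$ by

$$b_t^{(0)}\circ X_t^0=e^{-t}\,\bar b-\tfrac12e^{-t}(1-e^{-t})|\nabla\bar b|^2.$$

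Differentiation in $x$ gives $\nabla b_t^{(0)}\circ X_t^0=e^{-t}\nabla\bar b=-\partial_tX_t^0$. Differentiation in $t$ then gives

$$\partial_tb^{(0)}+b^{(0)}-\tfrac12|\nabla b^{(0)}|^2=0. \tag{4.4}$$

We also have $(\mathrm{id}-\nabla b_t^{(0)})\circ X_t^0=T$. Hence $(I-\nabla^2b_t^{(0)})\circ X_t^0=\nabla T(\nabla X_t^0)^{-1}$ is uniformly positive, and $\mu_t^{(0)}=(X_t^0)_\#\bar\mu$. By (4.2) and (4.4), the evolution equation holds at order zero. Note that $b^{(0)}_\infty=0$.

**Step 2: Higher orders.** Suppose that $b^{(0)},\dots,b^{(j-1)}\in\mathcal A$ have been constructed. At order $j$, the function $b^{(j)}$ enters the evolution equation only through the linearization of (4.2). In view of (4.4), the equation and the initial condition take the form

$$\mathcal L_{b^{(0)}}\big(\partial_tb^{(j)}-\nabla b^{(0)}\cdot\nabla b^{(j)}+b^{(j)}\big)=F_j,\qquad\mathcal L_{\bar b}\,b_0^{(j)}=\bar F_j.$$

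Here $F_j\in\mathcal A$ and $\bar F_j\in C^\infty(\mathbb T^d)$ depend only on the previous coefficients. Up to sign, they are the $j$-th coefficients of $\partial_t\boldsymbol\mu-\operatorname{div}(\boldsymbol\mu\nabla\boldsymbol\phi)$ and of $\boldsymbol\mu|_{t=0}$, computed with $b^{(j)}=0$. In particular, they have zero mean.

The second equation therefore has a smooth solution $b_0^{(j)}$. Let $z:=\mathcal L_{b^{(0)}}^{-1}F_j$, normalized to have zero mean. Elliptic estimates for $z-z_\infty$ and for the time derivatives of $z$ show that $z\in\mathcal A$. The first equation is then solved along characteristics:

$$b_t^{(j)}\circ X_t^0=e^{-t}b_0^{(j)}+\int_0^te^{s-t}\,z_s\circ X_s^0\,ds.$$

This formula shows that $b^{(j)}\in\mathcal A$.

**Step 3: The limit is exactly $\nu$.** In this step all series are evaluated at $t=\infty$. We have $\operatorname{div}(\boldsymbol\mu\nabla\boldsymbol\phi)=0$ and $\mu^{(0)}=\nu$. By induction, $\operatorname{div}(\nu\nabla\phi^{(j)})=0$, so every $\phi^{(j)}$ is constant.

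Since $b^{(0)}=0$, the expression $e^{\mathbf b/\varepsilon}$ is a formal power series. By (4.3), it equals $\boldsymbol\rho$ up to a factor independent of $x$. Uniqueness of asymptotic expansions, applied to truncations of $\mathbf b$, gives $\boldsymbol\mu=e^{\mathbf b/\varepsilon}\,\mathbf P(\nu/\mathbf Pe^{\mathbf b/\varepsilon})$. Consequently,

$$\boldsymbol\rho\,\mathbf P\boldsymbol\rho=\boldsymbol\mu=\boldsymbol\rho\,\mathbf P\Big(\frac{\nu}{\mathbf P\boldsymbol\rho}\Big).$$

Both $\boldsymbol\rho$ and $\mathbf P$ are formally invertible. Hence $\boldsymbol\rho=\nu/\mathbf P\boldsymbol\rho$, that is, $\boldsymbol\mu=\nu$. ∎

### 4.2. Validity of the expansion

For $n\in\mathbb N$, let $\tilde b,\tilde\mu,\tilde\rho,\tilde\phi$ be the truncations of these series at order $n$.

**Proposition 4.3.** *For all $k,n\in\mathbb N$ and all sufficiently small $\varepsilon$, depending on $k$ and $n$,*

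$$\|\mu_t-\tilde\mu_t\|_{C^k}+\|\nabla\phi_t-\nabla\tilde\phi_t\|_{C^k}\le C\varepsilon^{n+1}\qquad\forall t\in[0,1/\varepsilon].$$

*Proof.* It suffices to prove the estimate for large $n$, with $n+1$ replaced by an exponent that tends to infinity with $n$. The statement then follows by taking a longer truncation and discarding the extra terms.

**Step 1: Consistency.** We claim that there is $N=N(k,d)\ge1$, *independent of $n$*, with the following property. For each $\alpha'>0$, all small $\varepsilon$, all $t\ge0$ and all $\mu\in\mathscr P_{\alpha'}$,

$$\|\nabla\phi[\mu]-\nabla\tilde\phi_t\|_{C^{k+2}}\le C\varepsilon^{-N}\big(\|\mu-\tilde\mu_t\|_{L^2}+\varepsilon^n\big)^{1/2}. \tag{4.5}$$

Consider the probability densities

$$\mu^\flat:=\mathcal M^\varepsilon[\tilde b_t],\qquad\mu^\sharp:=\frac{\tilde\rho_tP\tilde\rho_t}{\langle\tilde\rho_t,P\tilde\rho_t\rangle}.$$

By Lemma 4.1 and (4.3), both equal $\tilde\mu_t+O(\varepsilon^{n+1})$, uniformly in $x$ and $t$. In particular, they are bounded above and away from zero. By (4.1), the first potential of $(\mu^\flat,\nu)$ is $f^\flat=\tilde b_t-\varepsilon\log\mu^\flat$. By (1.2), $h_{\mu^\sharp}=\varepsilon\log(\tilde\rho_t/\mu^\sharp)$ up to a constant. Hence $[f^\flat-h_{\mu^\sharp}-\tilde\phi_t]\le C\varepsilon^{n+1}$.

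Apply Lemma 2.2 to the pairs $(\mu,\nu),(\mu^\flat,\nu)$, and to the pairs $(\mu,\mu),(\mu^\sharp,\mu^\sharp)$. For $F:=\phi[\mu]-\tilde\phi_t$, we obtain

$$[F]\le C\varepsilon^{-N(d)}\big(\|\mu-\tilde\mu_t\|_{L^2}+\varepsilon^n\big).$$

With $s=k+3+d$, interpolation gives $\|\nabla F\|_{C^{k+2}}\le C[F]^{1/2}\|\nabla F\|_{H^{2s-1}}^{1/2}$. Bounding the last factor by (2.3) proves (4.5).

**Step 2: The comparison flow.** Proposition 4.2 gives $\nabla\tilde\phi_t=O(e^{-t/2})$ and

$$\partial_t\tilde\mu-\operatorname{div}(\tilde\mu\nabla\tilde\phi)=-\sum_{i,j\le n<i+j}\varepsilon^{i+j}\operatorname{div}\big(\mu^{(i)}\nabla\phi^{(j)}\big)=O(\varepsilon^{n+1}e^{-t/2}),$$

together with all spatial derivatives. Let $\tilde X_t$ be the flow of $-\nabla\tilde\phi_t$, and set $\hat\mu_t:=(\tilde X_t)_\#\bar\mu$. Duhamel's formula gives $\|\hat\mu_t-\tilde\mu_t\|_{C^k}\le C\varepsilon^{n+1}$ for all $t$. By (4.5),

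$$\omega:=\sup_{t\ge0}\|\nabla\phi[\hat\mu_t]-\nabla\tilde\phi_t\|_{C^{k+2}}\le C\varepsilon^{n/2-N}.$$

Take $n\ge16(N+1)$ and $\varepsilon$ small, so that $\omega\le\varepsilon/2$. Since $\hat\mu_0=\mu_0$, there is a largest $\tau\in(0,1/\varepsilon]$ such that

$$\|\nabla\phi_t-\nabla\tilde\phi_t\|_{C^{k+2}}\le\varepsilon\qquad\forall t\in[0,\tau]. \tag{4.6}$$

On this interval, $\int_0^t\|\nabla\phi_s\|_{C^{k+2}}\,ds\le C$. By (F), $\mu_t$ and $\hat\mu_t$ are bounded in $C^1$ and belong to $\mathscr P_{\alpha'}$, with bounds independent of $\varepsilon$.

**Step 3: Stability.** Let $D(t):=\|X_t-\tilde X_t\|_{L^2(\bar\mu)}$ and $\chi:=\phi[\mu_t]-\phi[\hat\mu_t]$. On $[0,\tau]$ we have $|\nabla^2\chi|\le C\varepsilon$. The monotonicity in (2.1) and Taylor's formula give

$$0\le\int\big(\chi(X_t)-\chi(\tilde X_t)\big)\,d\bar\mu\le\int\nabla\chi(X_t)\cdot(X_t-\tilde X_t)\,d\bar\mu+C\varepsilon D^2.$$

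On the other hand,

$$\partial_t(X_t-\tilde X_t)=-\nabla\chi(X_t)-\big(\nabla\phi[\hat\mu_t]-\nabla\tilde\phi_t\big)(X_t)-\big(\nabla\tilde\phi_t(X_t)-\nabla\tilde\phi_t(\tilde X_t)\big).$$

Therefore

$$\tfrac12(D^2)'\le C(\varepsilon+e^{-t/2})D^2+\omega D.$$

Since $D(0)=0$ and $\tau\le1/\varepsilon$, we get $D\le C\omega/\varepsilon$. As $\mu_t-\hat\mu_t$ is $C$-Lipschitz,

$$\|\mu_t-\hat\mu_t\|_{L^2}^2=\int\big((\mu_t-\hat\mu_t)(X_t)-(\mu_t-\hat\mu_t)(\tilde X_t)\big)\,d\bar\mu\le CD\le C\varepsilon^{n/2-N-1}.$$

Inserting this in (4.5) yields

$$\|\nabla\phi_t-\nabla\tilde\phi_t\|_{C^{k+2}}\le C\varepsilon^{n/8-2N}\le C\varepsilon^2.$$

For small $\varepsilon$ this improves (4.6), so $\tau=1/\varepsilon$. Finally, (F) gives $\|\mu_t-\hat\mu_t\|_{C^k}\le C\varepsilon^{n/8-2N-1}$. Both exponents tend to infinity with $n$, as required. ∎

### 4.3. Proof of Theorem 1.1

**Step 1: Entering the basin of attraction.** Set $t_0:=1/\varepsilon$. By Propositions 4.2 and 4.3, for all $k,n$, all small $\varepsilon$, and $t\le t_0$,

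$$\begin{aligned}\|\mu_t-\nu\|_{C^k}+\|\nabla\phi_t\|_{C^k}&\le C(e^{-t/2}+\varepsilon^n),\\ \|\nabla\phi_t-\nabla b_t^{(0)}\|_{C^k}&\le C(\varepsilon e^{-t/2}+\varepsilon^n).\end{aligned} \tag{4.7}$$

In particular, $\|\mu_{t_0}-\nu\|_{H^{d+9}}\le C\varepsilon^{N+1}$, where $N=N(d)$ is the exponent in Theorem 1.2. There is thus an $\varepsilon_0$, with the stated dependence, such that Theorem 1.2 applies with initial datum $\mu_{t_0}$ for every $\varepsilon\le\varepsilon_0$. This already proves $\mu_t\to\nu$ in $C^\infty$.

**Step 2: Uniform rates.** Fix $k$ and $p$. By (4.7), each Sobolev norm of $\mu_{t_0}-\nu$ is $O(\varepsilon^n)$ for every $n$. This absorbs the powers of $\varepsilon$ in (1.4). Hence, for $\varepsilon\le\varepsilon_1(k,p)$ and $t\ge t_0$,

$$\|\mu_t-\nu\|_{C^k}+\int_t^\infty\|\nabla\phi_s\|_{C^k}\,ds+(1+t-t_0)E_t\le\frac{C\varepsilon^{2p+1}}{(\log(2+t-t_0))^p}. \tag{4.8}$$

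For $\varepsilon\in[\varepsilon_1,\varepsilon_0]$, (2.3) and (F) bound each derivative of $\phi_t$ and $\mu_t$ on $[0,t_0]$ by a constant. By Theorem 1.2, estimates (4.7) and (4.8) then remain true in this range, with larger $C$.

We now combine (4.8) with (4.7) for $n=2p+1$. We use $E_t\le C\|\nabla\phi_t\|_{L^2}\|\mu_t-\nu\|_{L^2}$ and the elementary bounds

$$1+t\le C\varepsilon^{-1}\big(1+(t-t_0)_+\big),\qquad\log(2+t)\le C\varepsilon^{-1}\log\big(2+(t-t_0)_+\big).$$

This gives (1.3), with $\int_t^\infty\|\nabla\phi_s\|_{C^k}\,ds$ in place of $\|X_t-X_\infty\|_{C^k}$.

**Step 3: The flow map.** By Step 2 and (F), $X_t$ and $X_t^{-1}$ are bounded in every $C^k$, uniformly in $t$ and $\varepsilon$. Hence $\|\partial_tX_t\|_{C^k}\le C\|\nabla\phi_t\|_{C^k}$. It follows that $X_t$ converges, at the claimed rate, to a diffeomorphism that pushes $\bar\mu$ to $\nu$. This proves i).

Finally, (4.7) and (4.8) give $\int_0^\infty\|\nabla\phi_t-\nabla b_t^{(0)}\|_{C^{k+1}}\,dt\le C\varepsilon$. Since $X^0_t$ is the flow of $-\nabla b^{(0)}$, point ii) follows from (F). ∎

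### 4.4. Sharpness and the mean-field limit

*Proof of Proposition 1.3.* Here $\varepsilon$ is fixed, and constants may depend on it. The densities $\mu_t$ are uniformly bounded above and away from zero. In particular, $\|\mu_t-\nu\|_{H^{-1}}\le CW_2(\mu_t,\nu)$ by [Loe]. Then (2.1) and (2.2) give $(1/E_t)'\ge W_2(\mu_t,\nu)^{-2}/C$. Thus $W_2(\mu_t,\nu)=O(t^{-\beta})$ implies $E_t=O(t^{-1-2\beta})$, and it is enough to rule out $E_t=O(t^{-1-\beta})$.

The kernel $G_\varepsilon$ is entire, and its real part is bounded below by a positive constant on some strip $|\operatorname{Im}z|\le\lambda$. By (1.2), $\nabla\phi_t$ extends holomorphically to this strip, with a bound independent of $t$. For $\theta\in(0,1)$, its $j$-th Fourier coefficient is therefore at most

$$\min\{\|\nabla\phi_t\|_{L^2},\,Ce^{-2\pi\lambda|j|}\}\le C\|\nabla\phi_t\|_{L^2}^{1-\theta}e^{-2\pi\theta\lambda|j|}.$$

On the strip $|\operatorname{Im}z|\le\theta\lambda/2$, we deduce $|\nabla\phi_t|+|\nabla^2\phi_t|\le V(t):=C\|\nabla\phi_t\|_{L^2}^{1-\theta}$.

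Suppose that $E_t=O(t^{-1-\beta})$. Hölder's inequality and (2.2) give

$$\int_t^{2t}V\le Ct\,(E_t/t)^{(1-\theta)/2}\le Ct^{\,1-(2+\beta)(1-\theta)/2}.$$

For small $\theta$ the exponent is negative, so $V\in L^1(0,\infty)$. Since $\nabla\phi_t$ is real at real points, $|\operatorname{Im}\nabla\phi_t(z)|\le V(t)|\operatorname{Im}z|$. Complex trajectories that start in a sufficiently thin strip thus remain in $|\operatorname{Im}z|\le\theta\lambda/2$ and converge uniformly. Hence $X_\infty$ is real-analytic, and so is $\bar\mu=\nu(X_\infty)\det\nabla X_\infty$. This contradicts the assumption. ∎

*Proof of Corollary 1.4.* On bounded time intervals, the claim is the continuous dependence recalled in Section 2.1. It remains to consider a subsequence along which $t_i\to\infty$ and $\mu^i_{t_i}\rightharpoonup\mu_*$. For every fixed $s$, the continuity of $S_\varepsilon$ and the monotonicity of the energy give

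$$S_\varepsilon(\mu_*,\nu)=\lim_iS_\varepsilon(\mu^i_{t_i},\nu^i)\le\lim_iS_\varepsilon(\mu^i_s,\nu^i)=E_s.$$

Letting $s\to\infty$ yields $\mu_*=\nu$. Since also $\mu_{t_i}\to\nu$, we conclude that $W_2(\mu^i_{t_i},\mu_{t_i})\to0$. ∎

## Appendix. Laplace asymptotics

We use Laplace's method in the following form (see [Hör, Theorem 7.7.5], with phase $iB$, after a cutoff). Let $B\ge0$ on $\mathbb R^d$ vanish at $z_0$ and satisfy $\nabla^2B\ge I/C$. Suppose that $A$ and $\nabla^2B$ are bounded together with all their derivatives. Then

$$(2\pi\varepsilon)^{-d/2}\int_{\mathbb R^d}Ae^{-B/\varepsilon}=\big(\det\nabla^2B(z_0)\big)^{-1/2}\sum_{j\le n}\varepsilon^jQ_j+O(\varepsilon^{n+1}).$$

Here $Q_0=A(z_0)$, and each $Q_j$ is a polynomial in $\nabla^2B(z_0)^{-1}$ and in the derivatives of $A$ and $B$ at $z_0$. The error depends only on $C$ and on finitely many derivative bounds.

*Proof of Lemma 4.1.* Let $\Phi(x):=|x|^2/2-b(x)$, let $\Phi^*$ be its Legendre transform, and set

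$$B(x,y):=\Phi(x)+\Phi^*(y)-x\cdot y.$$

This function is nonnegative and uniformly convex in each variable, and it vanishes exactly when $y=\nabla\Phi(x)$. Unfolding the periodic convolutions gives

$$\mathcal M^\varepsilon[b](x)=(2\pi\varepsilon)^{-d/2}\int_{\mathbb R^d}\frac{\nu(y)}{J^\varepsilon(y)}\,e^{-B(x,y)/\varepsilon}\,dy,\qquad J^\varepsilon(y):=(2\pi\varepsilon)^{-d/2}\int_{\mathbb R^d}e^{-B(x',y)/\varepsilon}\,dx'.$$

Laplace's method expands $J^\varepsilon(y)$, and hence $1/J^\varepsilon(y)$, uniformly in $y$. The coefficients are smooth functions of the derivatives of $\Phi$ of order at least two at the point $\nabla\Phi^*(y)$. The leading coefficient of $1/J^\varepsilon$ is $(\det\nabla^2\Phi)^{1/2}$ at that point.

Insert this expansion in the first integral. Its remainder contributes $O(\varepsilon^{n+1})$, and we apply Laplace's method to each of the other terms at $y=\nabla\Phi(x)$. At this point, the derivatives of $\Phi^*$ of order at least two are smooth functions of those of $\Phi$ at $x$. The coefficients therefore have the stated form. Since $\nabla^2\Phi^*(\nabla\Phi(x))=\nabla^2\Phi(x)^{-1}$, the leading one is $\nu(\nabla\Phi)\det\nabla^2\Phi$. ∎
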